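# Helicity conservation and dynamical dimer correlations at the cubic-lattice Rokhsar-Kivelson point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact bounds on the dynamical dimer correlation functions of the quantum dimer model on the cubic lattice. At the Rokhsar-Kivelson point, the soft mode near $(\pi,\pi,\pi)$ is believed to be a photon with the quadratic dispersion of the single mode approximation. We show that this description fails when the ground state carries a finite flux density. Plaquette flips conserve a lattice helicity, and we turn this fact into an inequality that bounds the spectral function by equal-time averages, on every torus and for every $V/t$. Given the equal-time correlations of the Coulomb phase, one polarization must have frequency $O(k^4)$ for wavevectors perpendicular to the flux. The same inequality excludes the linear Maxwell photon in this channel for $V<t$. On tubes of any fixed cross section we prove all the equal-time estimates, and obtain frequencies $O(L^{-3})$ where the single mode approximation gives $L^{-2}$. Finally, we prove that the zero-flux sector contains ground states with extensive dimer spectral weight at positive energies $O(L^{-5})$.

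## 1. Introduction

Quantum dimer models are among the simplest Hamiltonians with an emergent gauge field. At the Rokhsar-Kivelson (RK) point their ground states are known [1], and their imaginary-time correlations are those of a classical plaquette-flip process [2]. On the cubic lattice the equal-time correlations are dipolar [3]. The accepted low-energy theory has two transverse photons, which are quadratic at the RK point and linear in the adjacent liquid phase [4].

Läuchli, Capponi and Assaad [5] computed the dynamical dimer structure factor numerically on three lattices. On the cubic lattice, at zero flux, they reported a single soft mode, which obeys the quadratic single mode approximation (SMA) at the longest wavelengths. Since then, the bound $z\ge2$ on the dynamical exponent has been proved for frustration-free Hamiltonians with power-law correlations [6], and a proof of the gap on the triangular lattice has been presented [7]. For the cubic lattice we know of no bound stronger than the quadratic one. Every flux sector contains RK ground states, and the action of [4] predicts the same photon in all of them.

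This picture leaves out a conservation law. Besides the flux, plaquette flips preserve a Hopf invariant, also called the twist or helicity [8–11]. The lattice expression that we use is due to Bednik [10]. In continuum theories, helicity conservation in a background field is known to slow down one polarization. Examples are hyper-resistivity in plasmas [12], the $k^4$ mode of chiral magnetohydrodynamics [13], and the quadratic photon of anomalous electrodynamics [14].

Here we establish this effect microscopically for the dimer model. Our main result, Theorem 1, is an exact inequality that improves on the SMA by two powers of $k$. Like the SMA, it needs equal-time input to become a statement about a dispersion relation. On the cubic torus we take that input from the standard Coulomb-phase theory and do not prove it. Theorems 1, 2 and 3 themselves use no such assumption.

Section 2 introduces the observables and the local conservation law. We prove the inequality in Section 3.1 and apply it to the cubic torus (Section 3.2) and to tubes (Section 3.3). Section 3.4 treats zero flux, and Section 4 concludes.

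## 2. Hamiltonian, observables and helicity

We consider dimer coverings of a periodic cubic lattice with $N$ sites and even side lengths of at least four. The Hamiltonian is

$$H=\sum_p\left(-t\,F_p+V\chi_p\right),\qquad t>0. \tag{1}$$

Here $\chi_p=1$ if the plaquette $p$ carries two parallel dimers, and $\chi_p=0$ otherwise. The operator $F_p$ rotates these dimers, taking a covering $M$ to $M^p$. The RK point is $V=t$. At most $N$ plaquettes are flippable, since each of the $N/2$ dimers borders four plaquettes.

We call a maximal set of coverings connected by flips a *class*. By the Perron-Frobenius theorem, each class has a unique lowest state, with positive amplitudes. A *ground state* $|\mathrm{GS}\rangle=\sum_M\psi(M)|M\rangle$ means a normalized non-negative combination of such states with a common energy $E_0$. At the RK point $E_0=0$, and $\psi$ is constant on each class. Averages $\langle\cdot\rangle$ are taken with the weight $\psi^2$.

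### 2.1. Observables

Let $n_\mu(\mathbf r)$ be the occupation of the bond from $\mathbf r$ to $\mathbf r+\mathbf e_\mu$. The lattice field and its Fourier transform are

$$B_\mu(\mathbf r)=(-1)^{x+y+z}\left[n_\mu(\mathbf r)-\tfrac16\right],\qquad 
\hat B_\mu(\mathbf q)=\frac1{\sqrt N}\sum_{\mathbf r}e^{-i\mathbf q\cdot(\mathbf r+\mathbf e_\mu/2)}B_\mu(\mathbf r).$$

Momentum sums run over $(-\pi,\pi]^3$, and dot products involve no complex conjugation. We write

$$s_\mu(\mathbf q)=2\sin\frac{q_\mu}2,\qquad c(\mathbf q)=\prod_\mu\cos\frac{q_\mu}2 .$$

The projector perpendicular to $\mathbf s(\mathbf q)$ is $P(\mathbf q)$, with $P(0)=0$. The dimer constraint and Parseval's identity give

$$\mathbf s(\mathbf q)\cdot\hat{\mathbf B}(\mathbf q)=0,\qquad \sum_{\mathbf q}|\hat{\mathbf B}(\mathbf q)|^2=\frac{5N}{12}. \tag{2}$$

The flux density $\bar{\mathbf B}=\hat{\mathbf B}(0)/\sqrt N$ is conserved.

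Let $\mathbf Q=(\pi,\pi,\pi)+\mathbf k$ with $\mathbf k$ small. Up to a phase, $\hat B_x(\mathbf k)$ is the dimer density operator $\hat D_x(\mathbf Q)$ of [5]. For a real unit vector $\mathbf u$ we define the dynamical structure factor

$$\mathcal D_{\mathbf u}(\mathbf Q,\omega)=\sum_n\left|\langle n|\,\mathbf u\cdot\hat{\mathbf B}(\mathbf k)\,|\mathrm{GS}\rangle\right|^2\delta(\omega-E_n+E_0).$$

Its integral is the equal-time structure factor $D_{\mathbf u}(\mathbf Q)$, and its Laplace transform is the imaginary-time correlation $\mathcal D_{\mathbf u}(\mathbf Q,\tau)$.

### 2.2. Single mode approximation

For a diagonal operator $O$, put $\Delta_pO=O(M^p)-O(M)$. The eigenvalue equation for $\psi$ gives

$$\mathcal E(O):=\langle O^\dagger(H-E_0)O\rangle=\frac t2\sum_{M,p}\chi_p\,\psi(M)\psi(M^p)\,|\Delta_pO|^2\le\frac t2\sum_p\langle\chi_p|\Delta_pO|^2\rangle . \tag{3}$$

The last step uses $2\psi\psi'\le\psi^2+\psi'^2$ and is an equality at the RK point.

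Let $p$ have center $\mathbf r_p$ and normal $\mathbf e_\alpha$. Flipping it changes $B$ by $\sigma C_p$, where $\sigma=\pm1$ and $C_p$ is the unit circulation around $p$:

$$\hat{\mathbf C}_p(\mathbf q)=\frac{i}{\sqrt N}\,e^{-i\mathbf q\cdot\mathbf r_p}\,\mathbf s(\mathbf q)\times\mathbf e_\alpha . \tag{4}$$

Hence

$$\sum_\mu\mathcal E\big(\hat B_\mu(\mathbf k)\big)\le\frac t2\,|\mathbf s(\mathbf k)|^2 . \tag{5}$$

At the RK point and for $\mathbf k=(0,k,0)$, the SMA energy is exactly

$$\omega_{\rm SMA}=\frac{\mathcal E(\hat B_x(\mathbf k))}{D_x(\mathbf Q)}=\frac{t\,\nu_z\,s_y^2}{2D_x(\mathbf Q)}, \tag{6}$$

where $\nu_z$ is the mean number per site of flippable plaquettes normal to $z$. A finite $D_x$ thus gives the familiar $k^2$ law.

### 2.3. Helicity

The vector potential lives on plaquettes. We define it by

$$\hat{\mathbf A}(\mathbf q)=\frac{i\,\mathbf s\times\hat{\mathbf B}(\mathbf q)}{|\mathbf s|^2},\qquad \hat{\mathbf A}(0)=0,\qquad A_p=\frac1{\sqrt N}\sum_{\mathbf q}e^{i\mathbf q\cdot\mathbf r_p}\hat A_\alpha(\mathbf q).$$

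For $\mathbf q\ne0$ we then have $\hat{\mathbf B}=i\,\mathbf s\times\hat{\mathbf A}$ and $|\hat{\mathbf B}|=|\mathbf s||\hat{\mathbf A}|$.

Let $\beta_p$ be the average of $B_\alpha$ over the eight bonds normal to $p$ at its corners:

$$\beta_p=\frac1{\sqrt N}\sum_{\mathbf q}e^{i\mathbf q\cdot\mathbf r_p}c(\mathbf q)\hat B_\alpha(\mathbf q). \tag{7}$$

If $p$ is flippable, these eight bonds are empty, and their values $\pm1/6$ cancel in pairs. Therefore

$$\chi_p\,\beta_p=0. \tag{8}$$

This is a lattice form of the constraint $\mathbf E\cdot\mathbf B=0$, and it is the reason why the helicity is invariant in [10].

We define the helicity and a modulated version of it by

$$\mathcal H=\sum_pA_p\beta_p,\qquad T_{\mathbf k}=\frac1{\sqrt N}\sum_pe^{-i\mathbf k\cdot\mathbf r_p}A_p\,(\beta_p+\bar B_\alpha). \tag{9}$$

Note that $\mathcal H=\sqrt N\,T_0$. The next lemma shows that $T_{\mathbf k}$ is almost conserved, even though $A$ depends non-locally on the dimers.

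**Lemma.** *In every covering, a flip changes the helicity by*

$$\Delta_p\mathcal H=-2\sigma\bar B_\alpha. \tag{10}$$

*For $\mathbf k\neq0$, with $k=|\mathbf k|$ and $\hat{\mathbf s}=\mathbf s(\mathbf k)/|\mathbf s(\mathbf k)|$,*

$$\sum_p\chi_p|\Delta_pT_{\mathbf k}|^2\le12\Big[(\hat{\mathbf s}\cdot\bar{\mathbf B})^2+k^2\Big(1+\frac4N\sum_pA_p^2\Big)\Big]. \tag{11}$$

*Proof.* By (7), $T_{\mathbf k}=2\bar{\mathbf B}\cdot\hat{\mathbf A}(\mathbf k)+f(B,B)$. Here, for divergence-free fields $X$ and $Y$,

$$f(X,Y)=\frac1{\sqrt N}\sum_{\mathbf q\ne0}c(\mathbf q)\,\hat{\mathbf A}[X](\mathbf k-\mathbf q)\cdot\hat{\mathbf Y}(\mathbf q),$$

and $A[X]$ is the potential of $X$. The summand is $2\pi$-periodic in each component of $\mathbf q$.

Let $X=B+\frac\sigma2C_p$ be the midpoint of the flip. Since $f$ is bilinear,

$$\Delta_pT_{\mathbf k}=\sigma\big[2\bar{\mathbf B}\cdot\hat{\mathbf A}[C_p](\mathbf k)+f(C_p,X)+f(X,C_p)\big].$$

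From (4), $\hat{\mathbf A}[C_p](\mathbf q)=N^{-1/2}e^{-i\mathbf q\cdot\mathbf r_p}P(\mathbf q)\mathbf e_\alpha$. Substituting $\mathbf q\to\mathbf k-\mathbf q$ in the second sum below, we find

$$f(C_p,X)=\frac{e^{-i\mathbf k\cdot\mathbf r_p}}N\sum_{\mathbf q\ne0}e^{i\mathbf q\cdot\mathbf r_p}\,\mathbf e_\alpha\cdot c(\mathbf q)P(\mathbf q-\mathbf k)\hat{\mathbf X}(\mathbf q),$$

$$f(X,C_p)=\frac{e^{-i\mathbf k\cdot\mathbf r_p}}N\sum_{\mathbf q\ne0}e^{i\mathbf q\cdot\mathbf r_p}\,\mathbf e_\alpha\cdot i\,c(\mathbf q-\mathbf k)\,\mathbf s(\mathbf q-\mathbf k)\times\hat{\mathbf A}[X](\mathbf q).$$

The loop $C_p$ has no component along $\mathbf e_\alpha$, so (8) gives $\beta_p[X]=0$. We may therefore subtract $2N^{-1/2}e^{-i\mathbf k\cdot\mathbf r_p}\beta_p[X]$, written as in (7), inside the bracket. The result is

$$\Delta_pT_{\mathbf k}=\frac{\sigma e^{-i\mathbf k\cdot\mathbf r_p}}{\sqrt N}\Big\{-2\,\mathbf e_\alpha\cdot[1-P(\mathbf k)]\bar{\mathbf B}+\rho_p[X]\Big\}. \tag{12}$$

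The remainder is $\rho_p[X]=N^{-1/2}\sum_{\mathbf q\ne0}e^{i\mathbf q\cdot\mathbf r_p}R_\alpha(\mathbf q)$, where

$$\mathbf R(\mathbf q)=-c\,(1-P')\hat{\mathbf X}(\mathbf q)+i\,(c'\mathbf s'-c\,\mathbf s)\times\hat{\mathbf A}[X](\mathbf q).$$

Unprimed quantities are evaluated at $\mathbf q$ and primed ones at $\mathbf q-\mathbf k$. At $\mathbf k=0$ the remainder vanishes and $P(0)=0$, which proves (10).

For $\mathbf k\ne0$ we use three elementary bounds:

$$|\mathbf s-\mathbf s'|\le k,\qquad |c-c'|\le k/2,\qquad |\mathbf s|\le2\sqrt3 .$$

They give $|c'\mathbf s'-c\,\mathbf s|\le(1+\sqrt3)k$. Next, let $\gamma$ be the angle between $\mathbf s$ and $\mathbf s'$. Since $\hat{\mathbf X}$ is perpendicular to $\mathbf s$,

$$|(1-P')\hat{\mathbf X}|\le\sin\gamma\,|\mathbf s|\,|\hat{\mathbf A}[X]|\le|\mathbf s-\mathbf s'|\,|\hat{\mathbf A}[X]|\le k\,|\hat{\mathbf A}[X]| .$$

The same bound holds at $\mathbf q=\mathbf k$, because $|\mathbf s(\mathbf k)|\le k$. Altogether, $|\mathbf R(\mathbf q)|\le4k\,|\hat{\mathbf A}[X](\mathbf q)|$ for every divergence-free $X$.

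Now split $\rho_p[X]=\rho_p[B]+\frac\sigma2\rho_p[C_p]$. Parseval's identity gives $\sum_p|\rho_p[B]|^2\le16k^2\sum_pA_p^2$. Since $|\hat{\mathbf A}[C_p]|\le N^{-1/2}$, we also have $|\rho_p[C_p]|\le4k$.

The braces in (12) thus contain three terms. Their squared moduli, summed over flippable plaquettes, are at most

$$4N(\hat{\mathbf s}\cdot\bar{\mathbf B})^2,\qquad 16k^2\sum_pA_p^2,\qquad 4k^2N .$$

The Cauchy-Schwarz inequality yields (11). ∎

## 3. Exact results for the dynamical dimer correlation functions

### 3.1. Ground states with flux

Equation (10) already has two exact consequences, valid for any non-zero flux.

First, give each flip the phase $e^{i\sigma\vartheta_\alpha}$, which amounts to a uniform emergent electric field. For $\boldsymbol\vartheta=-2a\bar{\mathbf B}$, the modified Hamiltonian is $e^{ia\mathcal H}He^{-ia\mathcal H}$. The stiffness against this field therefore vanishes along the flux for every $V/t$, whereas it is finite in Maxwell theory.

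Second, in the classical process of [2], let $\mathbf J(\tau)$ be the sum of $\sigma\mathbf e_\alpha$ over all flips up to time $\tau$. Then $\bar{\mathbf B}\cdot\mathbf J(\tau)=[\mathcal H(0)-\mathcal H(\tau)]/2$ stays bounded. The kinetic coefficient, which is the covariance of $\mathbf J$ per site and unit time at long times, has a zero eigenvalue along the flux.

We now pass to finite wavevectors. The method is to correct the SMA trial state by a second function of the dimers, as in the variational formula for the mobility of an interface [15]. Put $\mathbf b=\langle\bar{\mathbf B}\rangle$ and

$$\hat h(\mathbf k)=T_{\mathbf k}-2\,\mathbf b\cdot\hat{\mathbf A}(\mathbf k),\qquad S_h(\mathbf k)=\langle|\hat h(\mathbf k)|^2\rangle,\qquad \mathcal A=\frac1N\sum_p\langle A_p^2\rangle .$$

Explicitly,

$$\hat h(\mathbf k)=\frac1{\sqrt N}\sum_{\mathbf q\ne0,\mathbf k}c(\mathbf k-\mathbf q)\,\hat{\mathbf A}(\mathbf q)\cdot\hat{\mathbf B}(\mathbf k-\mathbf q)+2(\bar{\mathbf B}-\mathbf b)\cdot\hat{\mathbf A}(\mathbf k). \tag{13}$$

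In a sector of definite flux the last term is absent, and $h$ is the helicity density of the fluctuating field. Finally, let $b_\perp=|\mathbf b\times\hat{\mathbf s}|$ and $b_\parallel^2=\langle(\hat{\mathbf s}\cdot\bar{\mathbf B})^2\rangle$.

**Theorem 1.** *Take any torus, any $V/t$, any ground state, and any $\mathbf k\ne0$ with $b_\perp>0$. Let $\mathbf u=\mathbf b\times\hat{\mathbf s}/b_\perp$. Then for all $\omega,\tau>0$,*

$$\int_\omega^\infty\mathcal D_{\mathbf u}(\mathbf Q,\omega')\,d\omega'\le W+\frac\Omega\omega,\qquad 
D_{\mathbf u}(\mathbf Q)-\mathcal D_{\mathbf u}(\mathbf Q,\tau)\le W+\Omega\tau, \tag{14}$$

*where*

$$W=\frac{k^2S_h(\mathbf k)}{2b_\perp^2},\qquad \Omega=\frac{3t\,k^2}{b_\perp^2}\Big[b_\parallel^2+(1+4\mathcal A)k^2\Big].$$

*Proof.* By the definition of $\hat{\mathbf A}$, we have $\mathbf b\cdot\hat{\mathbf A}(\mathbf k)=i\,b_\perp\,\mathbf u\cdot\hat{\mathbf B}(\mathbf k)/|\mathbf s|$. Hence

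$$\mathbf u\cdot\hat{\mathbf B}(\mathbf k)=-\frac{i|\mathbf s|}{2b_\perp}\big[T_{\mathbf k}-\hat h(\mathbf k)\big].$$

Equations (3) and (11) give

$$\mathcal E(T_{\mathbf k})\le6t\big[b_\parallel^2+(1+4\mathcal A)k^2\big]. \tag{15}$$

Diagonal operators preserve the classes that support $|\mathrm{GS}\rangle$, and $H-E_0\ge0$ on these classes. Let $g$ be a function with $0\le g(E)\le\min(1,aE)$ for $E\ge0$. Use the bound $g\le1$ for the vector $\hat h|\mathrm{GS}\rangle$ and the bound $g\le aE$ for $T_{\mathbf k}|\mathrm{GS}\rangle$. This gives

$$\int g(\omega')\,\mathcal D_{\mathbf u}(\mathbf Q,\omega')\,d\omega'\le\frac{|\mathbf s|^2}{2b_\perp^2}\big[S_h+a\,\mathcal E(T_{\mathbf k})\big]\le W+a\Omega .$$

Choose for $g$ the indicator of $[\omega,\infty)$ with $a=1/\omega$, or $g(E)=1-e^{-\tau E}$ with $a=\tau$. ∎

### 3.2. Cubic torus

Take $N=L^3$, a definite flux density $\mathbf b=b\,\mathbf e_z$ that stays finite as $L\to\infty$, and $\mathbf k=(0,k,0)$. Then $b_\parallel=0$ and $\mathbf u=\pm\mathbf e_x$, so Theorem 1 concerns the function $\mathcal D_x$ measured in [5].

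At the RK point, the equal-time input is that for some constant $K$ and all small $k\neq0$,

$$\mathcal A\le K,\qquad S_h(\mathbf k)\le K,\qquad D_x(\mathbf Q)\ge1/K. \tag{C}$$

These are the predictions of the Gaussian Coulomb-phase theory [3,4]. The last one is the pinch point, which is also what makes (6) quadratic.

For the first two, that theory has $\langle|\hat{\mathbf B}(\mathbf q)|^2\rangle$ bounded, apart from a component at $\mathbf q=(\pi,\pi,\pi)$ that reflects unequal dimer densities and contributes $O(1)$. Both $\mathcal A$ and the Wick contractions of (13) are then at most a constant times $N^{-1}\sum_{\mathbf q\neq0}|\mathbf s|^{-2}$, which converges in three dimensions. A connected four-point function of the regular size $1/N$ adds at most a constant times $(N^{-1}\sum_{\mathbf q\ne0}|\mathbf s|^{-1})^2$.

Assuming (C), Theorem 1 gives, for every $\Lambda>0$,

$$\frac1{D_x(\mathbf Q)}\int_{\Lambda k^4}^\infty\mathcal D_x(\mathbf Q,\omega)\,d\omega\le\frac{K^2k^2}{2b^2}+\frac{3tK(1+4K)}{b^2\Lambda}. \tag{16}$$

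**The spectral weight therefore lies at frequencies $O(k^4)$.** The fraction found at or above the SMA energy is only $O(k^2/b^2)$. The first moment (6) is still quadratic, but it is carried by a vanishing part of the weight. For wavevectors tilted out of the plane perpendicular to the flux, the scale $k^4$ in (14) becomes $k_\parallel^2+k^4/b^2$.

Much less than (C) suffices to exclude a quadratic photon. If $\mathcal A$ and $S_h$ are $o(k^{-2})$, then by (14) the weight above $\epsilon k^2$ tends to zero for every $\epsilon>0$. In particular, the equal-time and dynamical predictions of the standard theory cannot both hold at finite flux density.

The same conclusion holds for $V<t$. Maxwell theory predicts a photon at $\omega=vk$ whose weight in $\mathcal D_x$ is proportional to $k$. It also predicts bounded $\mathcal A$ and $S_h$, by the estimate above. But (14) then limits the weight above $vk/2$ to $O(k^2/b^2)$. These statements contradict each other at small $k$, however weak the flux density is.

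### 3.3. Tubes

On a tube, all the equal-time estimates can be proved. Take $V=t=1$ on an $\ell\times L\times\ell$ torus, with $\ell\ge4$ even and fixed, and with the long side along $y$.

Cut the tube into blocks of two layers. The state of a block is the set of dimers with at least one end in it. A covering is then a closed walk in a finite directed graph of compatible block states.

Call a block state *sealed* if no dimer leaves the block. Sealed states can follow one another and themselves. They therefore lie in one strongly connected component, on which the transfer matrix is primitive. Let $\mathcal X$ be the set of coverings whose walk lies in this component.

A closed walk that meets the component stays in it, and a flip alters at most two blocks. For $L\ge6$, the set $\mathcal X$ is thus a union of classes. The flux along the tube is constant along walks and vanishes for sealed states, so $\bar B_y=0$ on $\mathcal X$. We fix $\lambda\ne0$ and choose the RK ground state

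$$\psi(M)^2\propto e^{\lambda N\bar B_z}\qquad (M\in\mathcal X).$$

**Theorem 2.** *Let $\mathbf Q=(\pi,\pi+2\pi/L,\pi)$. As $L\to\infty$, $D_x(\mathbf Q)$ has a positive limit and $\omega_{\rm SMA}$ is of exact order $L^{-2}$. Nevertheless, for a constant $K$ depending only on $\ell$ and $\lambda$,*

$$\int_\omega^\infty\mathcal D_x(\mathbf Q,\omega')\,d\omega'\le K\left(\frac{\ln^2L}{L}+\frac1{\omega L^3}\right)\qquad\text{for all }\omega>0 .$$

*Proof.* The transfer matrix is finite and primitive, so connected correlations decay exponentially along the tube, uniformly in $L$. For $\mathbf q=(0,q_y,0)$ this gives

$$\big\langle|\hat{\mathbf B}(\mathbf q)-\langle\hat{\mathbf B}(\mathbf q)\rangle|^4\big\rangle=O(1). \tag{17}$$

By translation invariance, the mean in (17) vanishes unless $q_y\in\{0,\pi\}$.

An additive observable of a primitive finite Markov chain has zero asymptotic variance only if it has the same average on all cycles. Consider the two sealed states in which every even site is paired with its neighbor in the $+x$ direction, or in the $-x$ direction. Each is a cycle of length one, and they have different sums of $B_x$. Hence $N\,\mathrm{Var}\,\bar B_x$ has a positive limit. By exponential decay of correlations, this is also the limit of $D_x(\mathbf Q)$.

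The same argument for $B_z$ shows that the logarithm of the leading transfer-matrix eigenvalue is strictly convex in $\lambda$. It is also even in $\lambda$, so $b_z$ has a non-zero limit. Reflection in $x$ gives $b_x=0$. Thus $b_\parallel=0$, $b_\perp$ is bounded below, and $\mathbf u=\pm\mathbf e_x$.

Sealed states containing a flippable plaquette normal to $z$ have probability bounded below. So $\nu_z$ is bounded below, and (6) gives the claim about $\omega_{\rm SMA}$.

It remains to estimate $\mathcal A$ and $S_h$. By (2) and the Cauchy-Schwarz inequality, the momenta with $|\mathbf s(\mathbf q)|\ge1/\ell$ contribute $O(1)$ to $\mathcal A$ and $O(\sqrt L)$ to the sum in (13).

All other non-zero momenta are small and lie on the $q_y$ axis, so (17) applies to both factors in (13). For these momenta,

$$\sum|\mathbf s|^{-2}=O(L^2),\qquad \sum|\mathbf s|^{-1}=O(L\ln L).$$

They contribute $O(L)$ to $\mathcal A$ and $O(\sqrt L\ln L)$ to the root mean square of (13). The last term of (13) has root mean square $O(L^{-1/2}\cdot L)$, again by (17).

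Therefore $\mathcal A=O(L)$ and $S_h=O(L\ln^2L)$. Theorem 1 with $k=2\pi/L$ completes the proof. ∎

The exponent is three here because $\mathcal A$ grows with the length of a tube, while the Coulomb theory keeps it bounded in three dimensions.

### 3.4. Zero flux

At zero flux, (10) says that $\mathcal H$ is conserved, and $T_{\mathbf k}=\hat h(\mathbf k)$. By (15), the state $\hat h(\mathbf k)|\mathrm{GS}\rangle$ has mean energy

$$\frac{\mathcal E(\hat h(\mathbf k))}{S_h(\mathbf k)}\le\frac{6t(1+4\mathcal A)}{S_h(\mathbf k)}\,k^2 . \tag{18}$$

A translation by one site reverses the sign of $B$ but not that of $h$, so this state lies near the zone center. If $\mathcal A$ is bounded and $S_h$ is bounded below, as in the Coulomb theory, there is a second soft mode with finite weight, in addition to the one at $(\pi,\pi,\pi)$. This agrees with the field-theoretic argument of [8] that hopfions are gapless.

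For large helicity we can bound the dimer response itself without any assumption. The first step is a lattice version of Arnold's inequality between helicity and energy [16].

**Theorem 3.** *Let $N=L^3$, with any $V/t$.*

*(a) Take a zero-flux ground state of definite helicity $\mathcal H\ne0$, and put $\kappa=5N/(6|\mathcal H|)$. There is a $\mathbf k$ with $0<|\mathbf s(\mathbf k)|\le\kappa$ at which $\sum_\mu\mathcal D_\mu(\mathbf Q,\omega)$ has total weight at least $\frac56|\mathbf s|\kappa^{-4}$ and mean frequency at most $\frac35t\kappa^5$.*

*(b) For $L=4m+2\ge18$ there is a zero-flux class with $\kappa=80L/[3(L-2)^2]$. In its lowest state none of this weight is at $\omega=0$, and the gap of the class is at most $\frac35t\kappa^5$.*

*Proof of (a).* Put $S(\mathbf q)=\langle|\hat{\mathbf B}(\mathbf q)|^2\rangle$. From (7) and (9),

$$|\mathcal H|\le\sum_{\mathbf q\ne0}\frac{S(\mathbf q)}{|\mathbf s(\mathbf q)|}.$$

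By (2), the terms with $|\mathbf s|>\kappa$ sum to at most $5N/(12\kappa)=|\mathcal H|/2$. The remaining terms therefore sum to at least $|\mathcal H|/2$.

Write $q_\mu=2\pi j_\mu/L$, so that $|s_\mu|\ge4|j_\mu|/L$. The remaining terms have $|j_\mu|\le L\kappa/4$. There is at least one of them, so $L\kappa/4\ge1$, and their number is at most $(3L\kappa/4)^3<N\kappa^3/2$. One of them must satisfy

$$\frac{S(\mathbf k)}{|\mathbf s|}\ge\frac{|\mathcal H|}{N\kappa^3}=\frac5{6\kappa^4}.$$

By (5), its mean frequency is at most $t|\mathbf s|^2/(2S)\le\frac35t\kappa^5$.

*Proof of (b).* Cover the layers $z=1,\dots,4m$ by in-plane dimers, in four groups of $m$ layers. In the four groups, pair every even site with its neighbor in the direction $+x$, $+y$, $-x$ and $-y$, respectively. Join the last two layers by vertical dimers.

The layer averages of the field in the four groups are $\frac12\mathbf e_x$, $\frac12\mathbf e_y$, $-\frac12\mathbf e_x$ and $-\frac12\mathbf e_y$, so the flux is zero. The rest of the field has $q_x=q_y=\pi$, where $c=0$, and does not contribute to $\mathcal H$.

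For the layer-averaged field, $B_x(z)=-[A_y(z+\frac12)-A_y(z-\frac12)]$ and $B_y(z)=A_x(z+\frac12)-A_x(z-\frac12)$. The point $(A_x,A_y)$ therefore traces a square of side $m/2$ as $z$ increases, and

$$|\mathcal H|=L^2\left|\oint(A_y\,dA_x-A_x\,dA_y)\right|=\frac{L^2m^2}2 .$$

This gives the stated value of $\kappa$, which is less than 2 for $L\ge18$.

The covering is invariant under translation by $2\mathbf e_x$ and $2\mathbf e_y$. Its translate by $2\mathbf e_z$ lies in the same class, as we see by moving the vertical dimers in the manner of [17]. Take the layer just below them. Above each of its dimers, flip the two vertical dimers, which produces three identical layers. Then flip the lower two layers to vertical dimers. The in-plane layer has moved up by two, and the vertical pair of layers has moved down by one. After $4m=L-2$ repetitions, the whole covering has been translated by $2\mathbf e_z$.

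The class and its unique lowest state are thus invariant under all translations by $2\mathbf e_\mu$. Since $0<|\mathbf s(\mathbf k)|<2$, some component satisfies $0<|k_\mu|<\pi$, and hence $\langle\hat{\mathbf B}(\mathbf k)\rangle=0$. The states $\hat B_\mu(\mathbf k)|\mathrm{GS}\rangle$ lie in the same class and are orthogonal to its lowest state. Part (a) now bounds the gap. ∎

At the RK point, the lowest state of this class is a true ground state. Along these sizes, the smallest positive eigenvalue of $H$ in the zero-flux sector is therefore $O(L^{-5})$. Since $|\mathbf s|\ge4/L$, the dimer spectral weight on this energy scale is of order $N$.

Theorem 3 says nothing useful when the helicity is small. In particular, it does not contradict the quadratic photon reported in [5] for such states.

## 4. Conclusions and perspectives

A plaquette can be flipped only where the averaged field normal to it vanishes. We have turned this constraint into an exact inequality for the dynamical dimer structure factor of the cubic lattice. At finite flux density, the inequality is incompatible with the standard photon theory, both at and below the RK point. With Coulomb-phase equal-time correlations, it improves the bound on the soft mode at the RK point from $k^2$ to $k^4$. Without any assumption, it shows that the SMA has the wrong exponent on tubes of every cross section. At zero flux, helicity conservation produces a gap $O(L^{-5})$.

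Several questions remain open:

1. We have not proved the equal-time bounds (C) on the cubic torus. All our dynamical bounds are also upper bounds on frequencies. The continuum theory of [13] suggests that the exponent four is attained.
2. The method of [5], applied at finite flux, could test (16) directly. We expect that adding three-dimer moves, which change the helicity [9], restores the quadratic photon.
3. The simulations of [5] show much weight far below the SMA, including an apparently linear feature. It remains to be seen whether coupling to the slow helicity mode (18) accounts for it.
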